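\documentclass{elsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\comp}{\mathbb C}
\newcommand{\Pin}[1]{{\mathbb P}^{#1}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}
\begin{frontmatter}
\title{Bad Zero-Schemes and Trisecant Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A zero-scheme is bad for a linear system if every element containing it is
reducible or non-reduced. For a $k$-very ample system on a smooth complex
projective $n$-fold, $k\ge2$, bad zero-schemes are shown to have length at
least $(n-1)(k+1)$. The bound is attained when $n\le3$ or $k=2$, and its
coefficient of $n$ is optimal for every $k$. It follows from an existence
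theorem for trisecant lines, which also shows that a $k$-very ample line
bundle on an $m$-dimensional variety has at least $m(k+1)$ independent
sections. For all $n,k\ge2$ the least possible length is expressed, up to an
additive error of $n+k$, by an invariant of punctual schemes.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{intro}
Let $X$ be a smooth complex projective variety of dimension $n\ge2$, and let
$L$ be an ample line bundle spanned by $V\subseteq H^0(X,L)$. The general
element of $|V|$ is irreducible. One would like to know how many points,
possibly in special position or infinitely near, can be assigned without
losing this property. A zero-scheme is called \emph{bad} if it lies on some
element of $|V|$, but on no reduced and irreducible one. The least length of a
bad zero-scheme is denoted by $b=b(X,V)$. Bad points were studied in
\cite{peculiar} and \cite{dFL}, and the invariant $b$ was introduced by
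Besana, Di Rocco and Lanteri in \cite{BDL}.

For a $k$-very ample line bundle, $k\ge2$, the main result of
\cite[Section 4]{BDL} is the inequality $b\ge n+k-1$. It is proved for
$n\ge4$, under a technical assumption, called suitability, on a bad
zero-scheme of minimal length. The existence of threefolds with $b=k+1$ is
left open there.

The main result of this work, Theorem \ref{main}, is the inequality
$$b(X,V)\ \ge\ (n-1)(k+1)$$
for all $n\ge2$, $k\ge2$ and all $k$-very ample linear systems, complete or
not, with no further assumption. It exceeds the previous bound by $(n-2)k$.
Example \ref{sharp} shows that equality occurs for every $k$ if $n\le3$, and
for every $n$ if $k=2$. Proposition \ref{k+1} describes all bad zero-schemes
of length $k+1$: apart from double points on the Veronese surface, they lie on
rational normal curves of degree $k$. This description was expected in
\cite[Section 5]{BDL}, and proved in that paper for reduced schemes and for
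$k=2$. The case $k=1$ is \cite[Theorem 1.7.9]{BS}.

The essential step is to bound the dimension of a $k$-very ample space of
sections $V$ on a possibly singular variety of dimension $m$. For smooth
varieties, Beltrametti, Di Rocco and Sommese obtained $h^0(L)\ge2m+k-1$
\cite[Proposition 1.11]{BDS}. For surfaces, $h^0(L)\ge2k$ is known under the
weaker assumption of $k$-spannedness \cite{Ba}. When $k+1$ is prime, the
topological results on regular embeddings in \cite{BCLZ} give
$\dim V\ge mk+1$. Theorem \ref{sections} gives
$$\dim V\ \ge\ m(k+1)\qquad(k\ge2),$$
which is sharp if $m\le2$ or $k=2$. It is deduced from Theorem
\ref{trisecant}, a special case of which says that every $m$-dimensional
variety in $\Pin{N}$, with $N\le3m-2$, contains three distinct collinear
points. The proof uses Artin's vanishing theorem to bound the number of
equations of a cone. This strategy goes back to the work of Newstead
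\cite{Ne} and of Bruns and Schw\"anzl \cite{BrS} on determinantal varieties.

The last section concerns the minimum $\beta(n,k)$ of $b$ over all $k$-very
ample line bundles on $n$-folds. Theorem \ref{range} expresses it, up to an
additive error of $n+k$, by an invariant of punctual schemes which appears in
\cite{BJJM}. The same theorem shows that $\beta(n,k)=(k+1)n+O(1)$ for fixed
$k$. For fixed $n$ it gives $\beta(n,k)\ge(2^{n-2}-o(1))k$, and
$\beta(4,k)\sim4k$. The exact value of $\beta(n,k)$ is not determined here
when $n\ge4$ and $k\ge3$.

\section{Notation and Background}
\label{notation}
The ground field is $\comp$. Varieties are reduced and irreducible, and an
$n$-fold is a smooth projective variety of dimension $n\ge2$. Additive
notation is used for line bundles. Let $L$ be a line bundle on a projective
variety $Y$ and let $V\subseteq H^0(Y,L)$. For a subscheme $Z\subset Y$, the
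kernel and the image of the restriction $V\to H^0(Z,L_{|Z})$ are denoted by
$V\otimes\cI_Z$ and $V_Z$.

\begin{defn}
The space $V$ is \emph{$k$-very ample} if $V\to H^0(L\otimes\calo_\xi)$ is
onto for every zero-scheme $\xi\subset Y$ of length at most $k+1$. The line
bundle $L$ is $k$-very ample if $H^0(Y,L)$ is.
\end{defn}

If $V$ is $k$-very ample, so is $V_F$ for every subvariety $F$. When $k\ge1$
we regard $Y$ as embedded in the space $\Pin{N}$ of lines in $E=V^*$. The
\emph{span} $\spn{\xi}\subseteq E$ of $\xi$ is the annihilator of
$V\otimes\cI_\xi$, and the same word is used for its projectivization. For
$t\le k+1$ the spans form a vector bundle on the Hilbert scheme $Y^{[t]}$.
Hence their union over a closed subset of $Y^{[t]}$ is a closed cone.

\begin{defn}
Let $L$ be an ample line bundle on an $n$-fold $X$, spanned by $V$. A
zero-scheme $\xi$ is \emph{bad} if $|V\otimes\cI_\xi|$ is non-empty and has no
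integral element. The least length of a bad zero-scheme is $b(X,V)$, and that
of a reduced one is $b_0(X,V)$. These numbers are $\infty$ if there are no
such schemes. If $V=H^0(X,L)$ we write $L$ in place of $V$.
\end{defn}

Bertini's theorems will be used in the following form, compare
\cite[Section 3]{BDL}.

\begin{lem}
\label{bertini}
Let $L$ be an ample line bundle on an $n$-fold $X$, and let
$0\ne U\subseteq H^0(X,L)$. If $|U|$ has no integral element, then either
\begin{enumerate}
\item[a)] $|U|$ has a fixed component, or
\item[b)] $L=rA$ with $r\ge2$, and $U$ consists of forms of degree $r$ in two
sections $s_0,s_1\in H^0(X,A)$. These span a pencil with non-empty base locus
and integral general element.
\end{enumerate}
\end{lem}
\begin{pf}
Assume there is no fixed component. Then $\dim U\ge2$, and by Bertini's
theorems the rational map $\varphi_U$ has one-dimensional image. Resolving it
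and taking the Stein factorization, we get a rational map $\psi$ from $X$ to a
smooth curve $C$, with integral general fibre. If $\psi$ were a morphism, $L$
would be pulled back from $C$, against ampleness. As $X$ is smooth, it follows
that $C=\Pin{1}$, and $\psi=(s_0:s_1)$ for a pencil with base points and no
fixed component. The map from $C$ to the image of $\varphi_U$ is given by
binary forms of some degree $r$ without common zeros. Evaluated at $s_0,s_1$,
they give a system without fixed components which defines $\varphi_U$, hence
equals $|U|$. Finally $r\ge2$, because no element of $|U|$ is integral.
\end{pf}

Let $\calo=\comp[[u_1,\dots,u_m]]$, with maximal ideal $\mm$. For $t\ge1$ let
$Q_t\subseteq(\calo/\mm^t)^*$ be the set of linear forms on $\calo$ which
vanish on some ideal of colength at most $t$. The largest ideal on which
$\lambda$ vanishes is the kernel of the bilinear form
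$(f,g)\mapsto\lambda(fg)$. Thus $Q_t$ is the closed cone where this form has
rank at most $t$. We set
$$q(m,t)=\dim Q_t.$$
Equivalently, $q(m,t)$ is the dimension of the set of polynomials in $m$
variables whose derivatives of all orders $\ge0$ span a space of dimension at
most $t$. This number is used in \cite{BJJM} to construct regular maps.

Let $\delta$ be evaluation at the origin. Since $\delta$ vanishes on every
proper ideal, $Q_t$ is stable under translation by $\comp\delta$. So is each
irreducible component of $Q_t$, which therefore contains $\comp\delta$.

\begin{lem}
\label{local}
Let $V$ be $k$-very ample, $k\ge1$, on a projective variety $Y$ of dimension
$m\ge1$, and let $y$ be a smooth point of $Y$.
\begin{enumerate}
\item[i)] $q(m,t)\ge m(t-1)+1$ for all $t\ge1$.
\item[ii)] If $t\le k+1$, the map $V\to L\otimes\calo_Y/\mm_y^t$ has rank at
least $q(m,t)$.
\item[iii)] If $1\le t\le k$, there is a projective variety $Z$ with
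$Y\subseteq Z\subseteq\Pin{N}$ and $\dim Z\ge mt$, each point of which lies in
the span of a subscheme of $Y$ of length at most $t$ supported at one point.
\end{enumerate}
\end{lem}
\begin{pf}
To prove i), take polynomials $c,g_2,\dots,g_m\in\comp[z]$ of degree less than
$t$, with $c(0)\ne0$ and $g_i(0)=0$. Let $\lambda(f)$ be the coefficient of
$z^{t-1}$ in $c(z)f(z,g_2(z),\dots,g_m(z))$. The largest ideal killed by
$\lambda$ is generated by $u_1^t$ and the $u_i-g_i(u_1)$. Hence
$\lambda\in Q_t$, and $\lambda$ determines first the $g_i$ and then $c$. The
number of parameters is $(m-1)(t-1)+t$.

To prove ii), choose coordinates at $y$ and trivialize $L$. By $k$-very
ampleness no non-zero element of $Q_t$ vanishes on $V$. So the kernel of
$(\calo/\mm^t)^*\to V^*$ meets the closed cone $Q_t$ only at the origin, and
has codimension at least $q(m,t)$.

To prove iii), let $C$ be a component of $Q_t$ of dimension $q(m,t)$. Let
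$\Delta\subset\comp^m$ be a small ball and $\phi:\Delta\to E\setminus\{0\}$ a
holomorphic lifting of a chart of $Y$ centered at $y$. Consider
$$\Psi:\Delta\times C\to E,\qquad \Psi(z,\lambda)=\lambda(\phi(z+u)),$$
where $\lambda$ is applied to each coordinate as a power series in $u$. The
vector $\Psi(z,\lambda)$ lies in the span of a scheme $\eta\subset Y$ of
length at most $t$ supported at $[\phi(z)]$. Suppose
$\Psi(z,\lambda)=\phi(0)$. Then $z=0$, since otherwise $\eta\cup\{y\}$ would
contradict $k$-very ampleness. Now $\lambda-\delta\in Q_t$ vanishes on $V$, so
$\lambda=\delta$. Thus $\Psi$ has a fibre consisting of the single point
$(0,\delta)$.

It follows that the Zariski closure of the image of $\Psi$ is an irreducible
cone of dimension at least $m+q(m,t)\ge mt+1$. It contains $\phi(\Delta)$,
hence the cone over $Y$. It is contained in the union of the spans of the
schemes of length at most $t$ supported at one point, because this union is
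closed. Let $Z$ be its projectivization.
\end{pf}

Cohomology is taken in the classical topology, with complex coefficients. The
following facts on constructible complexes and the middle perverse
$t$-structure are used, see \cite[Sections 1.4, 4.1, 4.2 and 6.2]{BBD}.
\begin{enumerate}
\item[1)] For a locally closed immersion $j$, the functor $Rj_*$ preserves
${}^pD^{\ge0}$. External tensor products are $t$-exact, and so is $p^*[d]$ for
$p$ smooth of relative dimension $d$.
\item[2)] For an affine morphism $\sigma$, the functor $R\sigma_!$ preserves
${}^pD^{\ge0}$ (Artin vanishing).
\item[3)] On a variety of dimension $e$, the cohomology sheaves of an object
of ${}^pD^{\ge d}$ vanish in degrees less than $d-e$.
\item[4)] Let $I_Y$ be the intersection complex of a variety $Y$, normalized
so that $I_Y[\dim Y]$ is perverse. Its cohomology sheaves vanish in negative
degrees, and $H^0(Y,I_Y)=\comp$. If $\pi:\tilde Y\to Y$ is a resolution, $I_Y$
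is a direct summand of $R\pi_*\comp$ (decomposition theorem).
\end{enumerate}

For a projective variety $Y\subseteq\Pin{N}$ let
$\hat Y\subseteq E=\comp^{N+1}$ be its cone. Let
$Y^\circ=\hat Y\setminus\{0\}$, with projection $p:Y^\circ\to Y$ and inclusion
$j:Y^\circ\to E$. For a rank one local system $\cM$ on $Y^\circ$ set
$$K(Y,\cM)=Rj_*(p^*I_Y\otimes\cM).$$
Finally, let $\Lambda_t=\{(x_1,\dots,x_t)\in E^t\ |\ x_1+\dots+x_t=0\}$.

\begin{lem}
\label{artin}
Let $K_i=K(Y_i,\cM_i)$, $i=1,\dots,t$. If
$H^e_c(\Lambda_t,K_1\boxtimes\dots\boxtimes K_t)\ne0$, then
$$N+1\ \ge\ \sum_{i=1}^t\dim Y_i+t-e.$$
\end{lem}
\begin{pf}
Put $d=\sum(\dim Y_i+1)$. By 1), $K=K_1\boxtimes\dots\boxtimes K_t$ belongs to
${}^pD^{\ge d}$. The sum $\sigma:E^t\to E$ is affine, so
$R\sigma_!K\in{}^pD^{\ge d}$ by 2). By base change, $H^e_c(\Lambda_t,K)$ is
the stalk of $R^e\sigma_!K$ at the origin. Hence $e\ge d-(N+1)$ by 3).
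\end{pf}

\section{Trisecant lines and higher order embeddings}
\label{tri}
The following Theorem is the source of the main bound. No smoothness is
assumed, since the varieties to which it is applied are usually singular.

\begin{thm}
\label{trisecant}
Let $Y_1,Y_2,Y_3\subseteq\Pin{N}$ be projective varieties containing a common
curve. Assume that there are no three distinct collinear points $y_i\in Y_i$.
Then
$$N+1\ \ge\ \dim Y_1+\dim Y_2+\dim Y_3.$$
\end{thm}
\begin{pf}
Let $K_i=K(Y_i,\comp)$ and $K=K_1\boxtimes K_2\boxtimes K_3$. By Lemma
\ref{artin} it is enough to show that $H^3_c(\Lambda_3,K)\ne0$.

Let $B=\Lambda_3\cap(\hat Y_1\times\hat Y_2\times\hat Y_3)$. If three vectors
with sum zero span a plane, they are pairwise independent, and so give three
distinct collinear points. Hence every point of $B$ has the form
$(a_1v,a_2v,a_3v)$ with $a_1+a_2+a_3=0$. Fix a Hermitian norm on $E$ and let
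$S\subset B$ be defined by $\sum|x_i|^2=1$. Taking $(a_1:a_2:a_3)$ gives a
continuous map
$$S\to P=\{a_1+a_2+a_3=0\}\subset\Pin{2}.$$
Let $\omega$ be a generator of $H^2(P)$.

{\it Step} 1. {\it Reduction to a curve.} Let $\pi_i:\tilde Y_i\to Y_i$ be
projective resolutions. Their fibre product over $\Pin{N}$ has
positive-dimensional image in $\Pin{N}$. So there are a smooth connected
projective curve $\Gamma$ and a non-constant map $f:\Gamma\to\Pin{N}$ which
factors through each $\tilde Y_i$. Write $R\pi_{i*}\comp=I_{Y_i}\oplus R_i$.
Then ${\rm Hom}(\comp_{Y_i},R_i)=H^0(Y_i,R_i)=0$, because
$H^0(\tilde Y_i)=\comp$. Therefore the natural map
$\comp_{Y_i}\to Rf_*\comp_\Gamma$ factors through $I_{Y_i}$.

Let $M=\{(\gamma,v)\in\Gamma\times E\ |\ v\in f(\gamma),\ |v|=1\}$, a circle
bundle over $\Gamma$. Consider the proper map
$$g:M\times[0,\infty)\to E,\qquad g((\gamma,v),\rho)=\rho v.$$
The pull-back of $p$ by $f$ has total space $M\times(0,\infty)$. The derived
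direct image of the constant sheaf from this space to $M\times[0,\infty)$ is
the constant sheaf. Hence $Rj_*p^*Rf_*\comp_\Gamma=Rg_*\comp$, and the natural
map $\comp_{\hat Y_i}\to Rg_*\comp$ factors through $K_i$.

Let $B'=(g\times g\times g)^{-1}(\Lambda_3)$. Taking external products and
restricting to $\Lambda_3$, we see that the pull-back by the proper map
$B'\to B$ factors as
$$H^3_c(B)\to H^3_c(\Lambda_3,K)\to H^3_c(B').$$
We show that this pull-back is not zero.

Write the points of $B'$ as $(\mu_i,\rho_i)_{i=1,2,3}$, with $\mu_i\in M$ and
$\rho_i\ge0$. The preimage of the origin in $B'$ is $M^3$. Let $S'$ be the
preimage of $S$, let $\theta:S'\to M^3$ be the projection, and let
$\omega'\in H^2(S')$ be the pull-back of $\omega$. We have
$B\setminus\{0\}=S\times(0,\infty)$, and $B'$ is obtained from
$S'\times[0,\infty)$ by attaching $S'\times\{0\}$ to $M^3$ through $\theta$.
This gives a map $H^2(S)=H^3_c(B\setminus\{0\})\to H^3_c(B)$ and an exact
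sequence
$$H^2(M^3)\stackrel{\theta^*}{\longrightarrow}H^2(S')\longrightarrow
H^3_c(B'),$$
compatible under pull-back. So it suffices to prove that $\omega'$ is not in
the image of $\theta^*$. The next two steps do this.

{\it Step} 2. {\it If $\omega'$ is in the image of $\theta^*$, then
$\omega'=0$.} Let $\omega'=\theta^*w$. The symmetric group $\mathfrak S_3$
acts compatibly on $S'$, $M^3$ and $P$. It acts holomorphically on $P$, so it
fixes $\omega$. By averaging we may assume that $w$ is invariant. Write
$$w=\sum_i{\rm pr}_i^*w_i+\sum_{i<l}{\rm pr}_{il}^*w_{il},\qquad
w_i\in H^2(M),\quad w_{il}\in H^1(M)\otimes H^1(M).$$
Invariance under the transposition $(12)$ gives $w_{13}=w_{23}$. Consider
$$M\times M\to S',\qquad(\mu,\mu')\mapsto
\big((\mu,1/\sqrt2),(-\mu,1/\sqrt2),(\mu',0)\big).$$
Its composition with $S'\to P$ is constant. Its composition with $\theta$ is
homotopic, through the circle action, to $(\mu,\mu')\mapsto(\mu,\mu,\mu')$.
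So the pull-back of $w$ by the last map is zero. The K\"unneth components of
this pull-back in $H^0\otimes H^2$ and in $H^1\otimes H^1$ are $w_3$ and
$2w_{13}$. Thus $w_3=0$ and $w_{13}=0$, and invariance gives $w=0$.

{\it Step} 3. {\it The class $\omega'$ is not zero.} Let
$$T=\Big\{(\gamma,x_1,x_2,x_3)\ \Big|\ \gamma\in\Gamma,\ x_i\in f(\gamma),\
\sum x_i=0,\ \sum|x_i|^2=1\Big\}.$$
This is the circle bundle of $f^*\calo(-1)\boxtimes\calo_P(-1)$ over
$\Gamma\times P$. As $f$ is not constant, $\omega$ is not a multiple of its
Euler class. By the Gysin sequence, $\omega$ has non-zero pull-back to $T$.

Let $S''\subseteq S'$ be the closed subset where all the $\mu_i$ with
$\rho_i\ne0$ lie over the same point of $\Gamma$. There is a natural proper
surjection $\tau:S''\to T$, compatible with the maps to $P$. It is enough to
show that $\tau^*$ is injective on $H^2$.

The subsets $T_i=\{x_i=0\}$ of $T$ are closed, connected and pairwise
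disjoint. The map $\tau$ is bijective over their complement, and
$\tau^{-1}(T_i)=T_i\times M$, the second coordinate being $\mu_i$. By proper
base change, $\tau_*\comp=\comp$ and
$H^0(T,R^1\tau_*\comp)=H^1(M)^{\oplus3}$. The Leray spectral sequence gives
the exact sequence
$$H^1(S'')\to H^1(M)^{\oplus3}\to H^2(T)
\stackrel{\tau^*}{\longrightarrow}H^2(S'').$$
For $\alpha\in H^1(M)$, the class $\theta^*{\rm pr}_i^*\alpha$ restricts to
$\alpha$ on the fibres over $T_i$, and to zero on all other fibres. So the
first map is onto, and $\tau^*$ is injective.
\end{pf}

To pass from $2$-very ampleness to $k$-very ampleness, one of the three
varieties is replaced by a union of spans of punctual schemes.

\begin{thm}
\label{sections}
Let $Y$ be a projective variety of dimension $m\ge1$, and let
$V\subseteq H^0(Y,L)$ be $k$-very ample, with $k\ge2$. Then
$\dim V\ge m(k+1)$.
\end{thm}
\begin{pf}
Let $Z\supseteq Y$ be given by Lemma \ref{local} iii) with $t=k-1$. Take
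distinct points $y_1,y_2\in Y$ and a point $z\in Z$. Then $z$ lies in the span
of a scheme $\eta\subset Y$ of length at most $k-1$, supported at one point
$y$. The scheme $\eta\cup\{y_1,y_2\}$ has length at most $k+1$, so it imposes
independent conditions on $V$. If $y\ne y_1,y_2$, the line $y_1y_2$ is
therefore disjoint from the span of $\eta$. If $y=y_i$, the line meets this
span only at $y_i$. In neither case is $z$ a third point of the line. Theorem
\ref{trisecant}, applied to $Y,Y,Z$, gives $\dim V\ge2m+m(k-1)$.
\end{pf}

Systems composed with a pencil require a strict inequality when $L$ is
sufficiently divisible.

\begin{prop}
\label{divisible}
In the situation of Theorem \ref{sections}, assume that $L=rA$ for a line
bundle $A$ and an integer $r\ge k+1$. Then $\dim V\ge m(k+1)+1$.
\end{prop}
\begin{pf}
The space $Y^\circ$ is the complement of the zero section in the dual of $L$.
The $r$-th power map from the dual of $A$ gives an \'etale cyclic cover of
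$Y^\circ$ of degree $r$. A faithful character of its group defines a rank one
local system $\cM$. The pull-back of $\cM$ by the multiplication
$\comp^*\times Y^\circ\to Y^\circ$ is $\cK\boxtimes\cM$, where the monodromy
of $\cK$ is a primitive $r$-th root of unity $\zeta$.

Put $t=k+1$, $a_1=\dots=a_{t-1}=1$ and $a_t=1-t$. The sum of all the $a_i$ is
zero. As $r\ge t$, no sum over a non-empty proper set of indices is divisible
by $r$. Let $K_i=K(Y,\cM^{\otimes a_i})$.

The intersection of $Y^\circ$ with a ball centered at the origin is a bundle
of punctured discs over $Y$, and $\cM^{\otimes a_i}$ has no cohomology on
these discs. So the stalk of $K_i$ at the origin is zero. Therefore
$$H^*_c(\Lambda_t,K_1\boxtimes\dots\boxtimes K_t)=H^*_c(B^\circ,\cF),$$
where $B^\circ=\Lambda_t\cap(Y^\circ)^t$ and $\cF$ is the restriction of the
external product of the complexes $p^*I_Y\otimes\cM^{\otimes a_i}$.

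Stratify $B^\circ$ by the partition of $\{1,\dots,t\}$ which records the
coincidences among the points $p(x_i)$. Since any $t$ distinct points of $Y$
are independent, the vectors in each block have sum zero. On a stratum with at
least two blocks, let $\comp^*$ act by scaling the vectors of one block $J$.
This makes the stratum a principal $\comp^*$-bundle. On each orbit, $\cF$ is a
constant complex tensored with a rank one local system of monodromy
$\prod_{i\in J}\zeta^{a_i}\ne1$. Hence $\cF$ has no compactly supported
cohomology on the orbits, and so none on the stratum.

Only the closed stratum with a single block contributes. Writing $x_i=z_ix_t$,
we identify it with $Y^\circ\times P^\circ$, where
$$P^\circ=\{z\in(\comp^*)^{t-1}\ |\ 1+z_1+\dots+z_{t-1}=0\}.$$
There $\cF=p^*(I_Y^{\otimes t})\boxtimes\cN$, with $\cN$ the restriction of
$\cK\boxtimes\dots\boxtimes\cK$. The lowest cohomology sheaf of $Rp_!\comp$ is
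$\comp_Y$, in degree one. Thus
$$H^1_c(Y^\circ,p^*(I_Y^{\otimes t}))
=H^0(Y,{\mathcal H}^0(I_Y)^{\otimes t})\ne0.$$
The variety $P^\circ$ is the complement of $t$ hyperplanes in general position
in $\Pin{t-2}$. The monodromies of $\cN$ around them are the
$\zeta^{a_i}\ne1$, so $H^*_c(P^\circ,\cN)=H^*(P^\circ,\cN)$. As $P^\circ$ is
smooth and affine, this cohomology is concentrated in degree $t-2$. It is not
zero, because $P^\circ$ has Euler characteristic $(-1)^t$. By the K\"unneth
formula $H^{t-1}_c(B^\circ,\cF)\ne0$, and Lemma \ref{artin} gives
$\dim V\ge mt+1$.
\end{pf}

\section{Bad loci of $k$-very ample linear systems}
\label{bad}
The main bound depends only on the number of conditions imposed on $V$. It
therefore applies to base schemes of any dimension.

\begin{thm}
\label{main}
Let $X$ be an $n$-fold, $n\ge2$, and let $V\subseteq H^0(X,L)$ be $k$-very
ample, with $k\ge2$. If $U\subseteq V$ is a subspace of codimension less than
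$(n-1)(k+1)$, then $|U|$ contains an integral divisor. In particular
$$b_0(X,V)\ \ge\ b(X,V)\ \ge\ (n-1)(k+1).$$
\end{thm}
\begin{pf}
Let $U\subseteq V$ be a subspace of codimension $c$ such that $|U|$ has no
integral element. We show that $c\ge(n-1)(k+1)$. If $U=0$ this follows from
Theorem \ref{sections}. Otherwise Lemma \ref{bertini} applies.

{\it Case} 1. The system $|U|$ has a prime divisor $F$ as a fixed component.
Then $c\ge\dim V_F\ge(n-1)(k+1)$, by Theorem \ref{sections} applied to $F$.

{\it Case} 2. Lemma \ref{bertini} b) holds with $r\le k$. Then
$\dim U\le k+1$. Theorem \ref{sections}, applied to $X$, gives
$c\ge n(k+1)-(k+1)$.

{\it Case} 3. Lemma \ref{bertini} b) holds with $r\ge k+1$. Let $F$ be an
integral element of the pencil. The sections $s_0,s_1$ are proportional on
$F$, so $\dim U_F\le1$ and $\dim V_F\le c+1$. Since $L_{|F}=rA_{|F}$,
Proposition \ref{divisible} gives $\dim V_F\ge(n-1)(k+1)+1$.

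For the last assertion, note that the codimension of $V\otimes\cI_\xi$ in $V$
is at most the length of $\xi$.
\end{pf}

\begin{rem}
Suitability is not needed for the inequality $n\le b+1$ of
\cite[Section 3]{BDL} either. Let $L$ be ample and spanned by $V$, and let
$\xi$ be a bad scheme imposing $c$ conditions. The base locus of
$|V\otimes\cI_\xi|$ has dimension at least $n-2$ by Lemma \ref{bertini}, and
$\varphi_V$ maps it finitely into a $\Pin{c-1}$. Hence $c\ge n-1$. If $V$ is
very ample, then $c\ge n$. Indeed, in case a) a fixed component spans at least
a $\Pin{n-1}$, and in case b) all elements are singular at a fixed point.
\end{rem}

The following example shows that Theorem \ref{main} is sharp if $n\le3$ or
$k=2$, even for complete systems and reduced schemes.

\begin{exmp}
\label{sharp}
Each of the following pairs $(Y,H)$ consists of a smooth variety of dimension
$m$ and a $k$-very ample line bundle with $h^0(H)=m(k+1)$.
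\begin{enumerate}
\item[1)] $m=1$ and $(Y,H)=(\Pin{1},\calo(k))$.
\item[2)] $m=2$ and $Y$ is a K3 surface with ${\rm Pic}(Y)=\mathbb ZH$ and
$H^2=4k$, so that $h^0(H)=2k+2$. By \cite[Theorem 1.1]{Kn}, a nef and big $H$
with $H^2\ge4k$ is $k$-very ample if no effective $D\ne0$ satisfies
$2D^2\le H\cdot D\le D^2+k+1$. The first inequality fails for every positive
multiple of $H$.
\item[3)] $k=2$, $Y$ is a general intersection of $2m-1$ quadrics in
$\Pin{3m-1}$, and $H=\calo_Y(1)$. Lines depend on $6m-4$ parameters, and
containing a given line imposes $6m-3$ conditions on the quadrics. So $Y$
contains no line. Being cut out by quadrics, it contains no collinear scheme
of length three.
\end{enumerate}
Let $X=Y\times\Pin{1}$, of dimension $n=m+1$, and $L=H\boxtimes\calo(k)$. An
external product of $k$-very ample line bundles is $k$-very ample
\cite[Section 1]{BDS}. Choose $h^0(H)$ general points on a fibre
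$F=Y\times\{0\}$. The elements of $|L|$ through them are exactly the divisors
in $F+|H\boxtimes\calo(k-1)|$. Hence
$b(X,L)=b_0(X,L)=(n-1)(k+1)$.
\end{exmp}

The case $b=k+1$ can now be described completely.

\begin{prop}
\label{k+1}
Let $X$, $V$ and $k$ be as in Theorem \ref{main}. A zero-scheme $\xi$ of
length $k+1$ is bad if and only if $n=2$ and either
\begin{enumerate}
\item[a)] $\xi$ is contained in a curve $F\subset X$, embedded by $|V|$ as a
rational normal curve of degree $k$, or
\item[b)] $k=2$, $X\subset\Pin{5}$ is the Veronese surface, and
$\cI_\xi=\mm_x^2$ for some $x\in X$.
\end{enumerate}
\end{prop}
\begin{pf}
In case a), $V\otimes\cI_\xi=V\otimes\cI_F$. This space has dimension at least
$k+1$ by Theorem \ref{sections}, so its divisors strictly contain $F$. In case
b) the divisors through $\xi$ are singular conics. In both cases $\xi$ is bad.

Conversely, let $\xi$ be bad. Theorem \ref{main} gives $n=2$. The subspace
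$U=V\otimes\cI_\xi$ has codimension $k+1$, and its base scheme is
$G=X\cap\Pin{k}$, where $\Pin{k}$ is the span of $\xi$. By $k$-very ampleness,
every hyperplane $H$ of $\Pin{k}$ meets $G$ in a finite scheme of length at
most $k$.

Suppose that $G$ contains an integral curve $F$. Then $F$ spans $\Pin{k}$ and
has degree at most $k$, so it is a rational normal curve. Moreover
$G\cap H=F\cap H$ for every $H$. Since ${\rm Tor}_1(\calo_F,\calo_H)=0$, this
gives $\cI_{F/G}\otimes\calo_H=0$ for every $H$. By Nakayama's lemma $G=F$,
and a) holds.

Otherwise Lemma \ref{bertini} b) holds. Theorem \ref{sections} gives
$2k+2\le\dim V\le(k+1)+(r+1)$, so $r\ge k$. Let $x$ be a base point of the
pencil. All sections in $U$ vanish to order at least $r$ at $x$. By Lemma
\ref{local} i) and ii), $k+1\ge2\min\{r,k+1\}-1$. It follows that $k=r=2$,
$\dim V=6$ and $U=\spn{s_0^2,s_0s_1,s_1^2}$. The span of $\xi$ is then the
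tangent plane at $x$.

A line through $x$ in this plane meets $X$ in a scheme of length exactly two.
So $x$ is the only base point. Also, $ds_0$ and $ds_1$ are independent at $x$,
since the line in a direction killed by both would have higher contact with
$X$. Hence $\cI_G=\mm_x^2$, $\xi=G$, $A^2=1$ and $L^2=4$. A non-degenerate
quartic surface in $\Pin{5}$ without lines is the Veronese surface \cite{EH}.
\end{pf}

\section{Bad zero-schemes of minimal length}
\label{minimal}
For $n,k\ge2$, let $\beta(n,k)$ be the minimum of $b(X,L)$ over all $n$-folds
$X$ and all $k$-very ample line bundles $L$. By Section \ref{bad},
$$\beta(n,k)=(n-1)(k+1)\qquad\text{if } n\le3\text{ or }k=2.$$
To estimate $\beta(n,k)$ in the remaining cases, we first realize incomplete
systems on $\Pin{n-1}$ as traces of complete ones.

\begin{prop}
\label{realize}
Let $n,k\ge2$, and let $W\subseteq H^0(\Pin{n-1},\calo(k))$ be $k$-very ample.
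There are an $n$-fold $X$ and a $k$-very ample line bundle $L$ on $X$ with
$b_0(X,L)\le\dim W$.
\end{prop}
\begin{pf}
Let $R=\comp[u_1,\dots,u_n]/\mm^{2k+1}$. The subspace
$$\spn{1,u_1,\dots,u_n}\oplus W\oplus\mm^{k+1}R\ \subseteq\ R$$
embeds $J={\rm Spec}\,R$ in a projective space $\Pi$. Let $o$ be the support
of $J$. Embed $\Pi$ linearly in $\Pin{\nu}$, with $\nu$ large. Let $X_0$ be
the intersection of $\nu-n$ general hypersurfaces of large degree containing
$J$. It is smooth away from $o$ by Bertini's theorem, and smooth at $o$
because $J$ has embedding dimension $n$. Being a complete intersection, it is
connected and linearly normal. Comparing lengths gives
$\calo_{X_0}/\mm_o^{2k+1}=R$.

We claim that the linear forms vanishing on $\Pi$ surject onto
$H^0(\calo_\eta(1))$ for every $\eta\subset X_0\setminus\{o\}$ of length
$l\le k+1$. A scheme $\eta\subset\Pin{\nu}\setminus\{o\}$ for which this fails
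lies in a linear space of dimension $\dim\Pi+l-1$ containing $\Pi$. Such
schemes depend on at most $(l-1)\nu+C$ parameters, with $C$ independent of
$\nu$. As the degree is large, containing one of them imposes $l(\nu-n)$
conditions on the equations of $X_0$. The claim follows for $\nu>C+(k+1)n$.

Let $\pi:X\to X_0$ be the blow-up at $o$, with exceptional divisor
$F=\Pin{n-1}$, and let $L=\pi^*\calo(1)-kF$. By construction, the image of
$H^0(L)$ in $H^0(\calo_F(k))$ is $W$. The map
$H^0(L-iF)\to H^0(\calo_F(k+i))$ is onto for $1\le i\le k$. The linear forms
vanishing on $\Pi$ are sections of $L-(k+1)F$.

Let $\xi=\xi'\sqcup\eta$ have length at most $k+1$, with $\xi'$ supported on
$F$ and $\eta$ disjoint from $F$. Then $\cI_F^{k+1}\calo_{\xi'}=0$. Filter
$L\otimes\calo_{\xi'}$ by the powers of $\cI_F$. The $i$-th graded piece is a
quotient of $\calo_F(k+i)$ of length at most $k+1$, so $H^0(L-iF)$ surjects
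onto it for $0\le i\le k$. Hence $H^0(L)$ surjects onto
$H^0(L\otimes\calo_{\xi'})$. By the claim, the sections vanishing on $\xi'$
surject onto $H^0(L\otimes\calo_\eta)$. Thus $L$ is $k$-very ample.

Finally, the elements of $|L|$ through $\dim W$ general points of $F$ are
those of $F+|L-F|$. Since $|L-F|$ has positive dimension, these points form a
bad scheme.
\end{pf}

The next Lemma is obtained by letting two punctual schemes collide. The
argument is the one which shows that the set where a generically finite
polynomial map fails to be proper has codimension one, see \cite{Je}.

\begin{lem}
\label{collide}
For $m,t_1,t_2\ge1$ we have $q(m,t_1+t_2)\ge q(m,t_1)+q(m,t_2)+m-1$.
\end{lem}
\begin{pf}
Let $E=H^0(\Pin{m},\calo(d))^*$, with $d\ge2(t_1+t_2)$. For $t\le t_1+t_2$,
let $Q_t(x)\subset E$ be the union of the spans of the schemes of length at
most $t$ supported at $x$. It is a copy of $Q_t$, and such cones at distinct
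points meet only at the origin. Fix $o\in\Pin{m}$. Let $C_1$ and $C_2$ be
components of maximal dimension of the closed cones $Q_{t_1}(o)$ and
$\bigcup_xQ_{t_2}(x)$. Their dimensions are $q(m,t_1)$ and $q(m,t_2)+m$.

Both contain the line $\spn{o}$. For $C_1$ this was noted in Section
\ref{notation}. The cone $C_2$ is closed and $GL_{m+1}$-invariant, so it
contains the cone over the Veronese variety, which is the unique closed orbit.

Let $\Sigma$ be the closure of $C_1+C_2$. The sum $C_1\times C_2\to\Sigma$ is
injective where the second summand is not in $Q_{t_2}(o)$, so it is
birational. It is not finite, since its fibre over the origin contains a line.
Hence some coordinate function on $C_1\times C_2$ is not integral over
$\comp[\Sigma]$, and has a pole along a prime divisor $D$ of the normalization
of $\Sigma$.

The image $w\in\Sigma$ of a general point of $D$ is then a limit of sums
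$v_i+v_i'$, with $v_i\in Q_{t_1}(o)$, $v_i'\in Q_{t_2}(x_i)$ and
$|v_i|\to\infty$. Passing to a subsequence, assume that $x_i\to x$ and
$v_i/|v_i|\to v$. Then $v_i'/|v_i|\to-v$, so
$v\in Q_{t_1}(o)\cap Q_{t_2}(x)$ and $x=o$. Thus $v_i+v_i'$ lies in the span
of a scheme of length at most $t_1+t_2$ whose support tends to $o$. By
properness of the Hilbert scheme, $w\in Q_{t_1+t_2}(o)$. Therefore
$q(m,t_1+t_2)\ge\dim D=\dim C_1+\dim C_2-1$.
\end{pf}

\begin{thm}
\label{range}
For all $n\ge2$ and $k\ge2$,
$$q(n-1,k+1)-1\ \le\ \beta(n,k)\ \le\ q(n-1,k+1)+n+k-1.$$
Moreover:
\begin{enumerate}
\item[a)] $(n-1)(k+1)\le\beta(n,k)\le n(k+1)+\dim(\Pin{k})^{[k+1]}$;
\item[b)] $\beta(n,k)\le n(k+1)$ if $n\le4$ or $k\le12$;
\item[c)] if $s\ge0$ and $k+1\ge2\binom{n-1+s}{n-1}$, then
$\beta(n,k)\ge\binom{n+2s}{n-1}-1$.
\end{enumerate}
The lower bounds hold for $b(X,V)$ for every $k$-very ample $V$, and the upper
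bounds are achieved by reduced schemes.
\end{thm}
\begin{pf}
Put $m=n-1$. Let $\xi$ be a bad scheme and $U=V\otimes\cI_\xi$. In both cases
of Lemma \ref{bertini} there is a prime divisor $F$ with $\dim U_F\le1$. The
length of $\xi$ is thus at least $\dim V_F-1$, which is at least $q(m,k+1)-1$
by Lemma \ref{local} ii). The lower bound in a) is Theorem \ref{main}.

For c) we use the rank estimate underlying \cite{BR}. If $\lambda$ vanishes on
$\mm^{2s+2}$, then $\mm^{s+1}$ is an isotropic subspace for the form
$\lambda(fg)$. So this form has rank at most $2\binom{m+s}{m}\le k+1$. Hence
$Q_{k+1}$ contains $(\calo/\mm^{2s+2})^*$, which has dimension
$\binom{n+2s}{n-1}$.

For the upper bounds, let $\mathfrak K\subseteq H^0(\Pin{m},\calo(k))^*$ be
the union of the spans of all subschemes of length $k+1$. It is a closed cone.
The annihilator of a general subspace $W\subseteq H^0(\calo(k))$ of dimension
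$\dim\mathfrak K$ meets $\mathfrak K$ only at the origin, so $W$ is $k$-very
ample. Proposition \ref{realize} gives $\beta(n,k)\le\dim\mathfrak K$.

The spans of the schemes whose connected components have lengths
$t_1,\dots,t_e$ fill a set of dimension at most $\sum(q(m,t_i)+m)$. By Lemma
\ref{collide} this is at most $q(m,k+1)+m-1+e$. Since $e\le k+1$, the first
upper bound follows.

If $m\ge k$, every scheme of length $k+1$ in $\Pin{m}$ lies in a $\Pin{k}$.
Therefore
$$\dim\mathfrak K\le(k+1)(m-k)+\dim(\Pin{k})^{[k+1]}+k+1.$$
If $m<k$ the same holds without the first summand. This gives a).

Finally, the quotient of a finite algebra by the largest ideal killed by a
linear form is Gorenstein. So every point of $\mathfrak K$ lies in the span of
a Gorenstein scheme of length at most $k+1$. Finite Gorenstein subschemes of
$\Pin{m}$ are smoothable if $m\le3$ or if their length is at most $13$, see
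\cite{CJN} and \cite[Section 1.3]{BJJM}. In these cases $\mathfrak K$ is the
closure of the union of the spans of $k+1$ distinct points, and has dimension
at most $(m+1)(k+1)$. This gives b).
\end{pf}

\begin{rem}
By a), for no $k$ can the coefficient of $n$ in Theorem \ref{main} be
increased. For fixed $n$ and $k\to\infty$, taking $s$ maximal in c) gives
$\beta(n,k)\ge(2^{n-2}-o(1))k$. Together with b) this yields
$\beta(4,k)\sim4k$. Since $2^{n-2}>n-1$ for $n\ge4$, surfaces and threefolds
are the only dimensions in which the bound of Theorem \ref{main} is attained
for every $k$.
\end{rem}

\end{document}
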